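\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathscr P}
\newcommand{\FF}{\mathscr F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Homotopy of Infinite Frames with Prescribed Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the frame homotopy problem in infinite dimension. Any two Parseval
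frames of a separable complex Hilbert space whose vectors have the same
norms can be joined by a path of such frames that is continuous in the norm
of the analysis operator. In fact, for every sequence $d$, the projections
on $\ell^2$ with diagonal $d$ form a norm path-connected set, provided that
there are any. If $\sum\min(d_n,1-d_n)=\infty$, this also holds over the
reals. When the norms stay away from their extreme values we prove more: all
the homotopy groups vanish. In particular, the redundant unit norm tight
frames of an infinite dimensional real or complex Hilbert space, with a given
frame bound, form a weakly contractible space. The main tool is a norm
continuous correction of the diagonals of a family of operators. We build it
from a path that, like one of Kaftal, Larson and Zhang, is not norm
continuous, but becomes so in the form in which it enters the frame. It also
gives an operator norm version of the Paulsen problem, with the sharp exponent.
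\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Tight frames whose vectors have prescribed norms, and above all equal norms,
are basic objects of frame theory. Their existence is well understood. In
finite dimension it is governed by the Schur--Horn theorem \cite{Ho}. In
infinite dimension it is governed by Kadison's description of the diagonals
of projections \cite{Ka}; see \cite{DFKLOW,KL,AMRS} for other frame operators
and \cite{MT} for diagonals of general operators.

The \emph{frame homotopy problem}, posed by Larson in 2002, asks whether two
such frames can be deformed into each other without violating the
constraints. After the work of Dykema and Strawn \cite{DS} and of Giol,
Kovalev, Larson, Nguyen and Tener \cite{GKLNT}, it was solved for finite unit
norm tight frames by Cahill, Mixon and Strawn \cite{CMS}. Needham and
Shonkwiler \cite{NS} then treated finite complex frames with arbitrary norms
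and frame operator, by means of Atiyah's connectedness theorem \cite{At}.

In \cite{GKLNT} the problem is cast as a question on projections and
idempotents with a fixed diagonal relative to an orthonormal basis of a
Hilbert space. To our knowledge, in infinite dimension this question has
remained open for projections, even for the constant diagonal $1/2$. The
finite theory does not answer it. Already for direct sums of finite frames
one would need paths with a modulus of continuity independent of the
dimension, and a general projection need not be close to such a direct sum
with the same diagonal.

We answer the question for every diagonal. We prove that the complex
projections with diagonal $d$, and with them the Parseval frames with squared
norms $d$, form a norm path-connected set (Theorem \ref{T:homot}). For
diagonals bounded away from $0$ and $1$ we determine the weak homotopy type,
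which is that of a point, and we do the same for frames with a prescribed
frame operator (Theorem \ref{T:contr}).

A related work is the paper \cite{KLZ} of Kaftal, Larson and Zhang on
operator valued frames, where the norms are not constrained. They
parametrize Parseval frames by partial isometries in the space of the
analysis operator \cite[Corollary 3.3]{KLZ}. They then observe that a path of
frame generators can be norm continuous although the partial isometries that
produce it are not. In \cite[Lemma 8.4]{KLZ} the room for such a path comes
from infinite multiplicity, and its discontinuity is damped by a finite trace.

Our construction has a similar feature. Let $A$ be a positive operator and let $g$ be a
unit vector with $\ip{Ag}{g}=d+t$, where $d>0$ is the desired value and $t>0$
is an error. If $c$ is a unit vector with $c\perp g$ and $Ac=0$, then the
normalization of $g+\sqrt{t/d}\,c$ has the desired value. In general, only
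approximate null vectors $c$ are available. They produce a cross term, which
must be small compared with $\sqrt t$ if the correction is to vanish
continuously with $t$. We therefore let $c=c(t)$ run through an infinite
orthonormal sequence as $t\to0$. The path $c(t)$ has no norm limit, but
$\sqrt t\,c(t)$ does. Thus the error itself does the damping.

Rotating basis vectors one at a time toward approximate eigenvectors is a
familiar way to construct a single diagonal; see \cite{MT} and its references.
Our task is to perform infinitely many such rotations so that their product
is unitary, depends norm continuously on parameters, and is the identity
wherever there is nothing to correct.

The paper is arranged as follows.

In Section \ref{S:frames} we pass from frames to projections and state the
known results that we need.

In Section \ref{S:flat} we join two projections with the same diagonal by a
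path along which the diagonal is wrong, but the relative error is controlled.

In Section \ref{S:corr} we prove the correction lemma (Lemma \ref{L:corr}),
on which the main results rest.

In Section \ref{S:contr} we combine it with Kuiper's theorem to obtain weak
contractibility. We also deduce a sharp perturbation estimate.

Section \ref{S:homot} proves path-connectedness for all diagonals. The case
$\sum\min(d_n,1-d_n)<\infty$ needs a separate argument, which reduces it to
finite dimension.

Hilbert spaces are separable, and they are real or complex unless we say
otherwise. In the real case ``unitary'' means orthogonal. Sets of operators
always carry the norm topology.

\section{Frames with prescribed norms}\label{S:frames}

Let $\{e_n\}_{n\ge1}$ be the standard basis of $\ell^2=\ell^2(\N)$. The
\emph{diagonal} of $A\in B(\ell^2)$ is the sequence $\ip{Ae_n}{e_n}$.

\begin{definition}\label{D:frame}
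A sequence $F=\{f_n\}$ in $H$ is a frame if its analysis operator
$\theta_F\colon H\to\ell^2$, $\theta_Fx=\sum_n\ip{x}{f_n}e_n$, is bounded and
bounded below. Its frame operator is $\theta_F^*\theta_F$ and its excess is
$\dim\ker\theta_F^*$. The frame is Parseval if $\theta_F^*\theta_F=I$. The
distance between frames $F$ and $G$ is $\|\theta_F-\theta_G\|$.

For $d\in[0,1]^{\N}$, we denote by $\FF(d)$ the set of Parseval frames of $H$
with $\|f_n\|^2=d_n$ for all $n$, and by $\PP(d)$ the set of orthogonal
projections on $\ell^2$ with diagonal $d$.
\end{definition}

The diagonal of $\theta_F\theta_F^*$ is $\{\|f_n\|^2\}$. Hence
$\theta_F\theta_F^*\in\PP(d)$ for $F\in\FF(d)$, and then $\dim H=\sum d_n$.
Throughout the paper we set
\[
w_n:=\min(d_n,1-d_n).
\]
We call $n$ \emph{low} if $d_n\le1/2$ and \emph{high} otherwise, and we let
$Q$ be the projection onto the span of the $e_n$ with $n$ high. Then
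\begin{equation}\label{e:PQ}
\|(P-Q)e_n\|^2=w_n\qquad\text{for all }P\in\PP(d)\text{ and all }n.
\end{equation}

We will use the following known results.

\begin{theorem}\label{T:known}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Kadison \cite{Ka})} In the complex case, $\PP(d)$ is
nonempty if and only if either $\sum w_n=\infty$, or $\sum w_n<\infty$ and
$\sum_{\rm low}w_n-\sum_{\rm high}w_n\in\mathbb Z$.
\item[(ii)] \textup{(Kuiper \cite{Ku})} The unitary group of an infinite
dimensional real or complex Hilbert space is contractible.
\item[(iii)] \textup{(Horn \cite{Ho}, Atiyah \cite{At})} Let $T$ be a complex
Hermitian matrix with eigenvalues $\lambda_1,\dots,\lambda_m$. Let
$x\in\mathbb R^m$ satisfy $\sum x_j=\sum\lambda_j$ and
$\sum(x_j-c)_+\le\sum(\lambda_j-c)_+$ for all real $c$. Then the set of
$u\in U(m)$ for which $u^*Tu$ has diagonal $x$ is nonempty and path-connected.
\end{itemize}
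\end{theorem}

In (iii), Atiyah's theorem gives the connectedness of the set of matrices
$u^*Tu$ with diagonal $x$. The set of the unitaries $u$ is then connected
because the stabilizer of $T$ is connected. Being a real algebraic set, it is
path-connected.

Recall also that nearby projections are conjugate by a unitary that depends
continuously on them. Consequently, paths of projections lift to paths of
unitaries. Likewise, if $\theta\colon H\to\ell^2$ is bounded below, then
$U\mapsto U^*\theta$ is a locally trivial bundle over its image, and its fiber
is the unitary group of $\ker\theta^*$.

\begin{proposition}\label{P:lift}
Assume that $H$ is complex or infinite dimensional. If $\PP(d)$ is
path-connected, then any two frames in $\FF(d)$ are joined by a path in
$\FF(d)$.
\end{proposition}

\begin{proof}
Let $F,G\in\FF(d)$. Write a path in $\PP(d)$ from $\theta_F\theta_F^*$ to
$\theta_G\theta_G^*$ as $W(s)\theta_F\theta_F^*W(s)^*$, where $W$ is a path of
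unitaries and $W(0)=I$. The isometries $W(s)\theta_F$ are analysis operators
of frames in $\FF(d)$. The last of them has the same range as $\theta_G$, so
it equals $\theta_Gu$ for a unitary $u$ on $H$. It remains to join $u$ to $I$.
\end{proof}

\begin{example}\label{E:rank1}
Let $d_n>0$ and $\sum d_n=1$. Then $\PP(d)$ consists of the projections onto
the vectors $\sum z_n\sqrt{d_n}\,e_n$ with $z_1=1$ and $|z_n|=1$. Over
$\mathbb R$ this set is disconnected. Over $\C$ it is an infinite product of
circles, so it is not simply connected. Thus some hypothesis on $d$ is needed
both for real connectedness and for the vanishing of the homotopy groups.
\end{example}

\section{Flat operators}\label{S:flat}

In this section $0<d_n<1$ for all $n$, and $\sum w_n=\infty$.

\begin{definition}\label{D:flat}
A bounded operator $Y$ defined on $\ell^2$ is flat if there is a constant $C$
with $\|Ye_n\|\le C\sqrt{w_n}$ for all $n$. A closed subspace is flat if its
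projection is flat.
\end{definition}

Sums of flat operators are flat. If $Y$ is flat, then so is $ZY$ for every
bounded $Z$, and so is every $Y'$ with $Y'^*Y'\le CY^*Y$. By \eqref{e:PQ},
$P-Q$ is flat for $P\in\PP(d)$. If $Y$ is skew-adjoint, then
\begin{equation}\label{e:exp}
\|(e^{sY}-e^{s'Y})e_n\|\le|s-s'|\,\|Ye_n\|.
\end{equation}
In particular, if $Y$ is also flat, then $e^Y$ maps flat subspaces to flat
subspaces.

\begin{lemma}\label{L:flat}
If $P\in\PP(d)$, then both $\ran P$ and $\ker P$ contain infinite dimensional
flat subspaces.
\end{lemma}

\begin{proof}
We treat $\ran P$; for $\ker P$, replace $P,Q$ by $P^\perp,Q^\perp$. It is
enough to find a noncompact operator $Z=PZ$ with $Z^*$ flat. Indeed, for some
$\delta>0$ the spectral projection $F$ of $ZZ^*$ for $[\delta,\infty)$ then has
infinite rank, and it satisfies $F\le P$ and $F\le\delta^{-1}ZZ^*$.

If $PQ^\perp$ is not compact, take $Z=PQ^\perp$, so that $Z^*=Q^\perp(P-Q)$.

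Suppose that $PQ^\perp$ is compact. We claim that $\sum_{\rm high}w_n=\infty$.
Otherwise $P^\perp Q$ is Hilbert--Schmidt. For the compact positive operator
$B=Q^\perp PQ^\perp$, the operator
\[
B-B^2=(Q^\perp P^\perp Q)(Q^\perp P^\perp Q)^*
\]
is then of trace class. Hence so is $B$, that is, $\sum_{\rm low}w_n<\infty$.
This contradicts $\sum w_n=\infty$.

Choose disjoint finite sets $G_i$ of high indices with
$1\le\sum_{n\in G_i}w_n\le3/2$, and put
$\xi_i=\sum_{n\in G_i}\pm\sqrt{w_n}\,e_n$. The average of $\|P\xi_i\|^2$ over
all the signs is $\sum_{n\in G_i}w_nd_n\ge1/2$. Choose signs for which
$\|P\xi_i\|^2\ge1/2$. The operator $\Xi\colon e_i\mapsto\xi_i$ is bounded and
$\|\Xi^*e_n\|\le\sqrt{w_n}$. Thus $Z=P\Xi$ is not compact, and
$Z^*=\Xi^*Q+\Xi^*(P-Q)$ is flat.
\end{proof}

\begin{proposition}\label{P:path}
Let $P,P'\in\PP(d)$. There are a path of unitaries $W(s)$, $s\in[0,1]$, and a
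constant $C$ such that $W(0)=I$, $W(1)PW(1)^*=P'$, and
\begin{equation}\label{e:W}
\|(W(s)^*-W(s')^*)e_n\|\le C|s-s'|\sqrt{w_n}\qquad\text{for all }s,s',n.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to conjugate $P$ to $P'$ by a finite product of exponentials of
flat skew-adjoint operators. Indeed, we can then run through the factors one
at a time, and \eqref{e:W} follows from \eqref{e:exp}. This assertion is
symmetric in $P$ and $P'$.

We identify subspaces with their projections. Put $M=P\wedge P'^\perp$ and
$M'=P^\perp\wedge P'$; we may assume that $\dim M'\le\dim M$. The operator
$P-P'$ is flat and $M+M'\le(P-P')^2$, so $M+M'$ is flat.

By Halmos' description of two projections \cite{Hal}, on their generic part
\[
P=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
P'=\begin{pmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\
\cos\Theta\sin\Theta&\sin^2\Theta\end{pmatrix},\qquad 0\le\Theta\le\frac\pi2 .
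\]
Let $Y=\left(\begin{smallmatrix}0&-\Theta\\ \Theta&0\end{smallmatrix}\right)$
on the generic part and $Y=0$ on its complement. Then
$Y^*Y\le(\pi/2)^2(P-P')^2$, so $Y$ is flat. Moreover,
\[
P_1:=e^YPe^{-Y}=R+M,\qquad P'=R+M'
\]
for a projection $R$ orthogonal to $M+M'$.

If $\dim M=\dim M'$, let $J$ be a partial isometry from $M$ onto $M'$. Then
$J-J^*$ is flat, and $\exp\big(\frac\pi2(J-J^*)\big)$ conjugates $P_1$ to $P'$.

Otherwise $M'$ is finite dimensional. By Lemma \ref{L:flat}, there are
infinite dimensional flat subspaces of $\ran P'$ and of
$\ker P_1=e^Y\ker P$. Intersecting them with $M'^\perp$, we obtain infinite
dimensional flat subspaces $F\le R$ and $F'\le(R+M+M')^\perp$. The subspace
$G=M+M'+F+F'$ is flat and reduces $P_1$ and $P'$. These two projections agree
on $G^\perp$, and both have infinite rank and corank on $G$. They are therefore
conjugate by a unitary of $G$, extended by the identity. Since the unitary
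group of $G$ is connected, this unitary is a finite product of exponentials of
skew-adjoint operators $Y'=Y'G$. These operators are flat.
\end{proof}

\section{Correction of the diagonal}\label{S:corr}

In this section $0<d_n<1$ for all $n$, $X$ is a compact metric space, and
$x\mapsto A(x)$ is a continuous map from $X$ to the self-adjoint operators on
$\ell^2$. We will repeatedly use the following fact. If a sequence of
continuous maps on $X$ differs from an equicontinuous sequence by terms that
tend uniformly to $0$, then it is equicontinuous.

\subsection*{Reserves of approximate eigenvectors}

\begin{definition}\label{D:reserve}
A reserve for $A$ consists of pairwise disjoint finite sets $E_i\subset\N$ and
maps $a_i,b_i$ from $X$ to the unit sphere of $\ell^2(E_i)$, $i\in\N$, such that
\begin{itemize}
\item[(i)] the family $\{a_i,b_i\}$ is equicontinuous;
\item[(ii)] $A(x)a_i(x)\to0$ and $(A(x)-I)b_i(x)\to0$ uniformly on $X$;
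\item[(iii)] for some numbers $\varepsilon_i\to0$, both $|\ip{a_i(x)}{e_n}|$
and $|\ip{b_i(x)}{e_n}|$ are at most $\varepsilon_i\sqrt{w_n}$ for all $x,i,n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:reserve}
Let $A(x)=W(x)A_0W(x)^*$, where $W$ is a continuous family of unitaries.
Suppose that $\{p_k\}$ and $\{q_k\}$ are orthonormal sequences with
$A_0p_k\to0$ and $(A_0-I)q_k\to0$, and that for some constant $C$
\[
|\ip{W(x)p_k}{e_n}|,\ |\ip{W(x)q_k}{e_n}|\le C\sqrt{w_n}
\qquad\text{for all }x,k,n.
\]
Then $A$ has a reserve.
\end{lemma}

\begin{proof}
Since $X$ is compact, each coordinate of $W(x)p_k$ tends to $0$ uniformly in
$x$ as $k\to\infty$. For fixed $k$, the tails of $W(x)p_k$ tend to $0$
uniformly in $x$. The same holds for $q_k$. After passing to a subsequence, we
can therefore find disjoint finite sets $G_k$ such that the restrictions
$p_k'(x)$, $q_k'(x)$ of $W(x)p_k$, $W(x)q_k$ to $G_k$ are within $2^{-k}$ of
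these vectors. We can also assume that $\|A_0p_k\|$ and $\|(A_0-I)q_k\|$ are at
most $2^{-k}$.

Partition $\N$ into consecutive intervals $I_i$ with $|I_i|=i$. Put
$E_i=\bigcup_{k\in I_i}G_k$, and let $a_i(x)$ be the normalization of
$i^{-1/2}\sum_{k\in I_i}p_k'(x)$. The latter vector has norm at least $1/2$, so
(iii) holds with $\varepsilon_i=2Ci^{-1/2}$. The unit vectors
$\xi_i=i^{-1/2}\sum_{k\in I_i}p_k$ satisfy $A_0\xi_i\to0$, and
$a_i(x)-W(x)\xi_i\to0$ uniformly on $X$. This gives (i) and (ii). Define $b_i$
in the same way from the $q_k'$.
\end{proof}

\subsection*{Products of rotations}

The next lemma gives a closed formula for the infinite product of plane
rotations that we need. The formula is the value at $I$ of the classical
M\"obius transformation of the operator ball; see \cite{Har}.

\begin{lemma}\label{L:mobius}
Let $F_n\subset\{n+1,n+2,\dots\}$ be pairwise disjoint sets and let $\rho<1$.
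Given $s_n\in\ell^2(F_n)$ with $\|s_n\|\le\rho$, define $S$ by $Se_n=s_n$, and
put
\[
U=S+(I-SS^*)^{1/2}(I+S^*)^{-1}(I-S^*S)^{1/2}.
\]
\begin{itemize}
\item[(i)] $U$ is unitary. It depends continuously on $\{s_n\}$ for the metric
$\sup_n\|s_n-s_n'\|$, and $\|U-I\|\le4(1-\rho)^{-1}\sup_n\|s_n\|$.
\item[(ii)] $Ue_n=s_n+(1-\|s_n\|^2)^{1/2}g_n$, where $g_n$ is a unit vector
orthogonal to $\ell^2(F_n)$ and is a continuous function of
$s_1,\dots,s_{n-1}$ alone.
\item[(iii)] $\|g_n-e_n\|\le2(1-\rho)^{-1}|\ip{s_p}{e_n}|$ if $n\in F_p$, and
$g_n=e_n$ if $n$ belongs to no $F_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The columns of $S$ have disjoint supports, so $\|S\|=\sup\|s_n\|$, and the
same holds for differences of two such operators. This gives the continuity.
Put $D=(I-S^*S)^{1/2}$ and $D_*=(I-SS^*)^{1/2}$. From $SD=D_*S$ and
$I+S=D_*^2+S(I+S^*)$ we get
\[
U=D_*^{-1}(I+S)(I+S^*)^{-1}D,
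\]
so $U$ is invertible. Next,
\[
(I+S^*)D_*^{-2}(I+S)=(I+S)D^{-2}(I+S^*),
\]
because both sides equal $D_*^{-2}+D^{-2}-I+S^*D_*^{-2}+D_*^{-2}S$. Hence
$U^*U=I$. The estimate follows from
\[
U-I=S+(D_*-I)(I+S^*)^{-1}D+\big((I+S^*)^{-1}-I\big)D+(D-I).
\]

(ii) Since $De_n=(1-\|s_n\|^2)^{1/2}e_n$, the formula holds with
$g_n=D_*(I+S^*)^{-1}e_n$. Now $S^*e_k=\ip{e_k}{s_p}e_p$ if $k\in F_p$, in which
case $p<k$, and $S^*e_k=0$ if there is no such $p$. So $(I+S^*)^{-1}e_n$ lies
in the span of $e_1,\dots,e_n$ and depends only on $s_1,\dots,s_{n-1}$. On that
span,
\[
D_*h=h-\sum_{p<n}\frac{\ip{h}{s_p}}{1+(1-\|s_p\|^2)^{1/2}}\,s_p .
\]
Thus $g_n$ is a continuous function of $s_1,\dots,s_{n-1}$. It is supported in
$\{1,\dots,n\}\cup\bigcup_{p<n}F_p$, which does not meet $F_n$. Taking $s_n=0$
shows that $g_n$ is a column of a unitary, so $\|g_n\|=1$.

(iii) Use $D_*-I=-(I+D_*)^{-1}SS^*$ and
$(I+S^*)^{-1}-I=-(I+S^*)^{-1}S^*$ to get
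$\|g_n-e_n\|\le2(1-\rho)^{-1}\|S^*e_n\|$.
\end{proof}

\subsection*{The correction lemma}

We measure the error in the diagonal of $A(x)$ by
\[
\delta_n(x):=\frac{\ip{A(x)e_n}{e_n}-d_n}{w_n}.
\]

\begin{lemma}\label{L:corr}
Assume that $A$ has a reserve, that the functions $\delta_n$ are
equicontinuous, and that for some constant $M$
\begin{equation}\label{e:hyp}
|\delta_n(x)|\le M,\qquad\|(A(x)-d_nI)e_n\|\le M\sqrt{w_n}
\qquad\text{for all }x,n.
\end{equation}
Let $0<\eta\le1$. Then there is a continuous family of unitaries $U(x)$ such
that
\begin{itemize}
\item[(i)] $U(x)^*A(x)U(x)$ has diagonal $d$ for every $x\in X$;
\item[(ii)] $U(x)=I$ whenever $A(x)$ has diagonal $d$;
\item[(iii)] $\|U(x)-I\|\le C_M(\eta+\sup_n|\delta_n(x)|)^{1/2}$, where $C_M$
depends only on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
We will construct the columns $s_n(x)$ of Lemma \ref{L:mobius} by induction on
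$n$. Define $\rho<1$ by $\rho^2/(1-\rho^2)=4(M+1)$, and put
$K=1+\sup_x\|A(x)\|$. After discarding finitely many members of the reserve,
we may assume that
\[
\omega_i:=\frac{4M\varepsilon_i}{1-\rho}+\frac{4K\varepsilon_i^2}{(1-\rho)^2}
\le\eta\qquad\text{for all }i.
\]
Choose distinct indices $i(n,m)$, for $n\ge1$ and $m\ge0$, so large that
$\min E_{i(n,m)}>n$ and
\begin{equation}\label{e:choice}
\|A(x)a_{i(n,m)}(x)\|,\ \|(A(x)-I)b_{i(n,m)}(x)\|\le2^{-n-m-4}w_n
\qquad(x\in X).
\end{equation}
Let $F_n=\bigcup_mE_{i(n,m)}$.

Choose continuous functions $\varphi_m\colon(0,\infty)\to[0,1]$, $m\ge0$, with
$\sum_m\varphi_m^2=1$, such that $\varphi_m$ vanishes on $(0,2^{-m-1}]$ and, if
$m\ge1$, also on $[2^{-m+1},\infty)$. At most two of them are nonzero at any
point. For $t\ne0$ define
\[
c_n(t,x)=\begin{cases}\sum_m\varphi_m(t)\,a_{i(n,m)}(x)&\text{if }t>0,\\[2pt]
\sum_m\varphi_m(-t)\,b_{i(n,m)}(x)&\text{if }t<0,\end{cases}
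\qquad
\lambda(t)=\begin{cases}0&\text{if }t>0,\\1&\text{if }t<0.\end{cases}
\]
Then $c_n(t,x)$ is a unit vector in $\ell^2(F_n)$. If $\varphi_m(|t|)\ne0$, then
$2^{-m-1}\le\min(|t|,1)$. So \eqref{e:choice} gives
\begin{equation}\label{e:eig}
\|(A(x)-\lambda(t)I)c_n(t,x)\|\le2^{-n-2}w_n\min(|t|,1).
\end{equation}
Finally, put
\[
\tau_n(t)=\Big(\frac{w_n|t|}{|\lambda(t)-d_n|}\Big)^{1/2}\le|t|^{1/2},\qquad
k_n(t,x)=\tau_n(t)c_n(t,x),\qquad k_n(0,x)=0.
\]
The maps $k_n$ are equicontinuous on $[-M-1,M+1]\times X$. Indeed,
$\|k_n(t,x)\|\le|t|^{1/2}$ takes care of small $t$. Away from $t=0$ only
finitely many $\varphi_m$ occur, and Definition \ref{D:reserve}(i) applies.

Suppose now that continuous maps $s_1,\dots,s_{n-1}$ have been defined, and
that each $s_p(x)$ is either $0$ or a multiple of some $c_p(t,x)$, of norm at
most $\rho$. They determine a continuous map $g_n(x)$. Let
\[
r_n(x)=w_n^{-1}\ip{(A(x)-d_nI)g_n(x)}{g_n(x)}.
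\]
If $n$ lies in none of the sets $E_i$, then $g_n=e_n$ and $r_n=\delta_n$. If
$n\in E_i$, then Lemma \ref{L:mobius}(iii) and Definition \ref{D:reserve}(iii)
give $\|g_n-e_n\|\le2(1-\rho)^{-1}\varepsilon_i\sqrt{w_n}$. Expanding the inner
product and using \eqref{e:hyp}, we obtain
\begin{equation}\label{e:r}
|r_n(x)-\delta_n(x)|\le\omega_i\le\eta\qquad(n\in E_i).
\end{equation}
In either case $|r_n|\le M+1$.

Fix $x$ and write $t=r_n(x)$, $g=g_n(x)$ and $A=A(x)$. If $t=0$, set
$\kappa_n(x)=0$. Otherwise write $c=c_n(t,x)$, $\lambda=\lambda(t)$ and
$\tau=\tau_n(t)$. We have $c\perp g$ and $\tau^2(\lambda-d_n)=-w_nt$. Hence, for
real $v$,
\[
\ip{(A-d_nI)(g+v\tau c)}{g+v\tau c}=w_nt\,\big(1+2\zeta v-(1+y)v^2\big),
\]
where
\[
\zeta=\frac{\tau\re\ip{(A-\lambda I)c}{g}}{w_nt},\qquad
y=\frac{\ip{(A-\lambda I)c}{c}}{\lambda-d_n}.
\]
By \eqref{e:eig}, both $|\zeta|$ and $|y|$ are at most $2^{-n-2}$. The quadratic
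polynomial therefore has the positive root
\[
v=\frac{\zeta+\sqrt{\zeta^2+1+y}}{1+y},\qquad\text{and}\qquad|v-1|\le2^{-n}.
\]
Set $\kappa_n(x)=v\,k_n(t,x)$. In both cases let
\[
s_n(x)=\frac{\kappa_n(x)}{(1+\|\kappa_n(x)\|^2)^{1/2}} .
\]
Then $\|\kappa_n\|\le2|r_n|^{1/2}$, and so $\|s_n\|\le\rho$. The map $\kappa_n$
is continuous where $r_n\ne0$, and the same bound shows that it is continuous
where $r_n=0$. This completes the induction.

Let $U(x)$ be the unitary of Lemma \ref{L:mobius}. Its $n$-th column is the
normalization of $g_n(x)+\kappa_n(x)$, which proves (i). If all the
$\delta_n(x)$ vanish, then by induction $g_n(x)=e_n$, $r_n(x)=0$ and
$s_n(x)=0$, which proves (ii). Part (iii) follows from Lemma
\ref{L:mobius}(i), from $\|s_n\|\le2|r_n|^{1/2}$, and from \eqref{e:r}.

It remains to prove that $U$ is continuous. The sets $E_i$ are finite and
$\omega_i\to0$, so \eqref{e:r} shows that $r_n-\delta_n\to0$ uniformly. Hence
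the $r_n$ are equicontinuous, and so are the maps $x\mapsto k_n(r_n(x),x)$.
These differ from $\kappa_n$ by at most $2^{-n}(M+1)^{1/2}$. Therefore the
$\kappa_n$, and with them the $s_n$, are equicontinuous. Now Lemma
\ref{L:mobius}(i) applies.
\end{proof}

\begin{remark}\label{R:KLZ}
The unit vectors $c_n(t,x)$ converge weakly to $0$ as $t\to0$, so they have no
norm limit, while $k_n(t,x)$ is norm continuous. They play the role that the
strongly continuous path of partial isometries plays in \cite[Lemma 8.4]{KLZ}.
This device is what makes (ii) compatible with continuity, with no regularity
assumption on the operators that already have diagonal $d$.
\end{remark}

\section{Contractibility}\label{S:contr}

A space is \emph{weakly contractible} if it is nonempty and path-connected and
all its homotopy groups vanish. We denote the essential spectrum by $\sigma_e$
and the essential norm by $\|\cdot\|_e$.

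\begin{theorem}\label{T:contr}
The following spaces are weakly contractible, over both $\mathbb R$ and $\C$.
\begin{itemize}
\item[(i)] The space $\mathscr B(A,d)$ of unitaries $V$ for which $V^*AV$ has
diagonal $d$, where $A\in B(\ell^2)$ is self-adjoint and $d$ is a real sequence
with
\[
\min\sigma_e(A)<\inf d_n\le\sup d_n<\max\sigma_e(A).
\]
\item[(ii)] The space of frames of infinite excess with frame operator $S$ and
$\|f_n\|^2=d_n$, where $S$ is a positive invertible operator on an infinite
dimensional space $H$ and $0<\inf d_n\le\sup d_n<\|S\|_e$.
\item[(iii)] The spaces $\PP(d)$ and $\FF(d)$, where $\inf w_n>0$ and
$\dim H=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) After an affine change of $A$ and $d$, we may assume that the extreme
points of $\sigma_e(A)$ are $0$ and $1$. Then $\inf w_n>0$. Let $X$ be a closed
Euclidean ball and let $V\colon\partial X\to\mathscr B(A,d)$ be continuous. We
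allow $X$ to be a point, with $\partial X$ empty. By Kuiper's theorem, $V$
extends to a continuous family of unitaries on $X$. Put $A(x)=V(x)^*AV(x)$.

By Weyl's criterion, $A$ has orthonormal sequences of approximate eigenvectors
for $0$ and for $1$. Since $\inf w_n>0$, the remaining hypotheses of Lemmas
\ref{L:reserve} and \ref{L:corr} hold automatically. Let $U(x)$ be given by
Lemma \ref{L:corr}. Then $x\mapsto V(x)U(x)$ maps $X$ into $\mathscr B(A,d)$ and
agrees with $V$ on $\partial X$.

(ii) Fix $\theta\colon H\to\ell^2$ with $\theta^*\theta=S$ and
$\dim\ker\theta^*=\infty$. The analysis operators of the frames of infinite
excess with frame operator $S$ are exactly the operators $V^*\theta$ with $V$
unitary. Such a frame has squared norms $d$ if and only if
$V\in\mathscr B(\theta\theta^*,d)$. The operator $\theta\theta^*$ is unitarily
equivalent to $S\oplus0$, where the second summand is infinite dimensional, so
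(i) applies to it. Thus our space is the base of a locally trivial bundle with
weakly contractible total space and contractible fiber. The exact homotopy
sequence gives the claim.

(iii) A frame in $\FF(d)$ has excess $\sum(1-d_n)=\infty$, so $\FF(d)$ is the
space in (ii) with $S=I$. The map $F\mapsto\theta_F\theta_F^*$ is a locally
trivial bundle over $\PP(d)$, whose fiber is the unitary group of $H$.
\end{proof}

After rescaling, (iii) with constant $d$ gives the following.

\begin{corollary}\label{C:unit}
Let $H$ be an infinite dimensional real or complex Hilbert space and let $b>1$.
The unit norm tight frames of $H$ with frame bound $b$ form a weakly
contractible space.
\end{corollary}

The Paulsen problem asks how far a Parseval frame with nearly equal norms is
from one with equal norms. For finite frames and the Hilbert--Schmidt distance,
see \cite{HM}. In infinite dimension, Lemma \ref{L:corr} answers the analogous
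question for the operator norm.

\begin{corollary}\label{C:paulsen}
For every $\gamma\in(0,1/2]$ there is a constant $C$ with the following
property. Let $d_n\in[\gamma,1-\gamma]$ and $0<\varepsilon\le\gamma/2$. If $F$
is a Parseval frame with $|\,\|f_n\|^2-d_n|\le\varepsilon$ for all $n$, then
there is $G\in\FF(d)$ with $\|\theta_F-\theta_G\|\le C\sqrt\varepsilon$.
\end{corollary}

\begin{proof}
The projection $A=\theta_F\theta_F^*$ has infinite rank and corank, so it has a
reserve by Lemma \ref{L:reserve}. Apply Lemma \ref{L:corr} with $X$ a point,
$M=1/\gamma$ and $\eta=\varepsilon$, and take $\theta_G=U^*\theta_F$.
\end{proof}

\begin{example}\label{E:sharp}
The exponent $1/2$ cannot be improved. Let $m$ be odd, and let $P$ be a direct
sum of $m\times m$ projections of rank $(m+1)/2$ with constant diagonal. This
diagonal is $1/2+\varepsilon$, where $\varepsilon=1/(2m)$. Let $P'$ be any
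projection with diagonal $1/2$, put $Z=P-P'$, and let $E$ be the projection onto
one block. We have $PZP=PZ^2P$ and $P^\perp ZP^\perp=-P^\perp Z^2P^\perp$, and
$E$ commutes with $P$. Hence
\[
m\varepsilon=\tr(EZ)=\tr(EPZ^2)-\tr(EP^\perp Z^2)\le m\|Z\|^2 .
\]
So the distance between corresponding Parseval frames is at least
$\|Z\|/2\ge\sqrt\varepsilon/2$.
\end{example}

\section{Homotopy of Parseval frames}\label{S:homot}

We now remove all restrictions on the diagonal.

\begin{theorem}\label{T:homot}
Let $d\in[0,1]^{\N}$, and assume that $\PP(d)$ is nonempty and
$\dim H=\sum d_n$.
\begin{itemize}
\item[(i)] If $\sum\min(d_n,1-d_n)=\infty$, then $\PP(d)$ and $\FF(d)$ are norm
path-connected, over both $\mathbb R$ and $\C$.
\item[(ii)] If $\sum\min(d_n,1-d_n)<\infty$, then $\PP(d)$ and $\FF(d)$ are norm
path-connected over $\C$.
\end{itemize}
\end{theorem}

By Example \ref{E:rank1}, part (ii) fails over $\mathbb R$. Part (i) will follow
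from Sections \ref{S:flat} and \ref{S:corr}. For (ii) we need some notation and
one more lemma.

Assume that the scalars are complex, that $0<d_n<1$ for all $n$, that
$\sum w_n<\infty$, and that $\PP(d)$ is nonempty. Put
\[
\alpha_N=\sum_{l>N,\ l\ \rm low}w_l,\qquad
\beta_N=\sum_{l>N,\ l\ \rm high}w_l .
\]
We only consider $N$ so large that $\alpha_N,\beta_N<1/2$. Let $V_N$ be the
space with orthonormal basis
\[
e_1,\ \dots,\ e_N,\qquad
\alpha_N^{-1/2}\!\!\sum_{l>N,\ l\ \rm low}\!\!\sqrt{w_l}\,e_l,\qquad
\beta_N^{-1/2}\!\!\sum_{l>N,\ l\ \rm high}\!\!\sqrt{w_l}\,e_l .
\]
If one of these sums is empty, we omit that vector, and we omit the
corresponding entry from the lists below. The space $V_N$ reduces $Q$, and
$V_N\subset V_{N+1}$. Hence the sets
\[
\PP_N=\{R\in\PP(d)\mid R=Q\text{ on }V_N^\perp\}
\]
increase with $N$. A direct computation shows that restriction to $V_N$
identifies $\PP_N$ with the set of projections on $V_N$ whose diagonal in the
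above basis is
\begin{equation}\label{e:dN}
(d_1,\dots,d_N,\alpha_N,1-\beta_N).
\end{equation}
By Theorem \ref{T:known}(i), the sum of this list is an integer. By the
\emph{$n$-corner} of an operator we mean its compression to the span of
$e_1,\dots,e_n$.

\begin{lemma}\label{L:corner}
Let $P\in\PP(d)$ and $n\ge0$. For all sufficiently large $N$, the set of
$R\in\PP_N$ that have the same $n$-corner as $P$ is nonempty and
path-connected.
\end{lemma}

\begin{proof}
Let $B$ be the $n$-corner of $P$, and let $1-\lambda_1,\dots,1-\lambda_r$ be its
eigenvalues in $(0,1)$, with multiplicity. Since $P$ is a projection, the
spectrum in $(0,1)$ of its compression $T$ to $\ell^2(\{l>n\})$ consists of the
eigenvalues $\lambda_1,\dots,\lambda_r$. For $c,x\in[0,1]$ put
\[
\psi_c(x)=\min\big((1-c)x,\,c(1-x)\big)=(1-c)x-(x-c)_+ .
\]
This function is concave in each variable, and it vanishes when either variable
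is $0$ or $1$. By Jensen's inequality,
\begin{equation}\label{e:jensen}
\sum_i\psi_c(\lambda_i)=\sum_{l>n}\ip{\psi_c(T)e_l}{e_l}
\le\sum_{l>n}\psi_c(d_l).
\end{equation}

Take $N\ge n$ so large that $\alpha_N\le\lambda_i\le1-\beta_N$ for all $i$. Let
$(x_1,\dots,x_m)$ be the list \eqref{e:dN} without its first $n$ entries. If $c$
is one of the $\lambda_i$, then $\psi_c(d_l)=(1-c)w_l$ for low $l>N$, and
$\psi_c(d_l)=cw_l$ for high $l>N$. So the right side of \eqref{e:jensen} equals
$\sum_j\psi_c(x_j)$. Thus
\begin{equation}\label{e:maj}
\sum_i\psi_c(\lambda_i)\le\sum_j\psi_c(x_j)
\end{equation}
for $c\in\{0,\lambda_1,\dots,\lambda_r,1\}$. Between consecutive points of this
set the left side is affine in $c$ and the right side is concave. Hence
\eqref{e:maj} holds for all $c\in[0,1]$.

Taking $c$ close to $1$ and close to $0$ in \eqref{e:maj}, we find that
\[
k_1:=\sum x_j-\sum\lambda_i\ge0,\qquad
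k_0:=\sum(1-x_j)-\sum(1-\lambda_i)=m-r-k_1\ge0 .
\]
These numbers are integers, because $\tr B+\sum x_j$ and $\tr B+\sum\lambda_i$
are integers. Append $k_1$ ones and $k_0$ zeros to
$(\lambda_1,\dots,\lambda_r)$. We obtain a list $\lambda'$ with the same length
and the same sum as $x$. By \eqref{e:maj},
$\sum(x_j-c)_+\le\sum(\lambda_j'-c)_+$ for $c\in[0,1]$, and for other $c$
equality holds.

By polar decomposition of the off-diagonal block, the projections on
$\C^n\oplus\C^m$ with upper corner $B$ and trace $\tr B+\sum x_j$ are exactly the
matrices
\[
\begin{pmatrix}B&(B-B^2)^{1/2}J^*\\ J(B-B^2)^{1/2}&J(I-B)J^*+E\end{pmatrix}.
\]
Here $J$ is a partial isometry into $\C^m$ with initial space $\ran(B-B^2)$, and
$E$ is a projection of rank $k_1$ orthogonal to $\ran J$. Such matrices exist
because $r+k_1\le m$. They form a single orbit under conjugation by
$I\oplus U(m)$, and their lower corners have the eigenvalue list $\lambda'$. The
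set in the statement is therefore a continuous image of the nonempty
path-connected set of Theorem \ref{T:known}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:homot}]
By Proposition \ref{P:lift}, it is enough to consider $\PP(d)$; notice that
$\dim H=\infty$ in (i). If $d_n$ is $0$ or $1$, then $Pe_n=d_ne_n$ for every
$P\in\PP(d)$, and the index $n$ can be deleted. If only finitely many indices
remain, we are in case (ii) and Theorem \ref{T:known}(iii) applies. So we may
assume that $0<d_n<1$ for all $n\in\N$.

(i) Let $P,P'\in\PP(d)$. Take $W(s)$ from Proposition \ref{P:path}, and put
$A(s)=W(s)PW(s)^*$ for $s\in X=[0,1]$. We verify the hypotheses of Lemma
\ref{L:corr}.

By Lemma \ref{L:flat}, there are orthonormal sequences $\{p_k\}$ and $\{q_k\}$ in
flat subspaces of $\ker P$ and of $\ran P$. If $p$ is any of these vectors, then
\eqref{e:W} gives
\[
|\ip{W(s)p}{e_n}|\le|\ip{p}{e_n}|+\|(W(s)^*-I)e_n\|\le C'\sqrt{w_n},
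\]
with $C'$ independent of $p$, $s$ and $n$. So $A$ has a reserve, by Lemma
\ref{L:reserve}.

For low $n$, put $h_n(s)=w_n^{-1/2}PW(s)^*e_n$. Then $\|h_n(0)\|=1$, and by
\eqref{e:W} the maps $h_n$ are Lipschitz with a common constant. Moreover,
\[
\delta_n(s)=\|h_n(s)\|^2-1,\qquad
\|(A(s)-d_nI)e_n\|\le\sqrt{w_n}\,\|h_n(s)\|+w_n .
\]
For high $n$, put $h_n(s)=w_n^{-1/2}P^\perp W(s)^*e_n$. The same statements hold,
with the sign of $\delta_n$ reversed. Hence the $\delta_n$ are equicontinuous and
\eqref{e:hyp} holds for some $M$.

Let $U(s)$ be given by Lemma \ref{L:corr}. Since $A(0)=P$ and $A(1)=P'$ have
diagonal $d$, we have $U(0)=U(1)=I$. Thus $U(s)^*A(s)U(s)$ is a path in $\PP(d)$
from $P$ to $P'$.

(ii) Lemma \ref{L:corner} with $n=0$ shows that the increasing union
$\bigcup_N\PP_N$ is path-connected. We must join an arbitrary $P\in\PP(d)$ to
this union.

If $R\in\PP(d)$ has the same $n$-corner as $P$, then by \eqref{e:PQ} the
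Hilbert--Schmidt norm of $R-P$ satisfies
\begin{equation}\label{e:close}
\|R-P\|_2^2\le2\sum_{l>n}\|(R-P)e_l\|^2\le8\sum_{l>n}w_l .
\end{equation}
For each $n\ge0$, use Lemma \ref{L:corner} to choose $R_n\in\bigcup_N\PP_N$ with
the same $n$-corner as $P$. For large $N$, both $R_n$ and $R_{n+1}$ belong to
$\PP_N$ and have that $n$-corner. By the same lemma, they are joined by a path in
$\PP(d)$ along which the $n$-corner does not change. Run through this path on the
interval $[1-2^{-n},1-2^{-n-1}]$. By \eqref{e:close}, the resulting path on
$[0,1)$ converges to $P$ in norm. It therefore extends to a path in $\PP(d)$ from
$R_0$ to $P$.
\end{proof}

\begin{remark}\label{R:open}
We have not determined the higher homotopy groups of $\PP(d)$ when
$\sum w_n=\infty$ but $\inf w_n=0$. Lemma \ref{L:corr} allows such $d$. What is
missing is an analog of Proposition \ref{P:path} for spheres of projections that
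are continuous only in the operator norm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Antezana, P. Massey, M. Ruiz and D. Stojanoff, \emph{The
Schur--Horn theorem for operators and frames with prescribed norms and frame
operator}, Illinois J. Math. \textbf{51} (2007), 537--560.

\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull.
London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{CMS} J. Cahill, D. G. Mixon and N. Strawn, \emph{Connectivity and
irreducibility of algebraic varieties of finite unit norm tight frames}, SIAM J.
Appl. Algebra Geom. \textbf{1} (2017), 38--72.

\bibitem{DFKLOW} K. Dykema, D. Freeman, K. Kornelson, D. Larson, M. Ordower and
E. Weber, \emph{Ellipsoidal tight frames and projection decompositions of
operators}, Illinois J. Math. \textbf{48} (2004), 477--489.

\bibitem{DS} K. Dykema and N. Strawn, \emph{Manifold structure of spaces of
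spherical tight frames}, Int. J. Pure Appl. Math. \textbf{28} (2006), 217--256.

\bibitem{GKLNT} J. Giol, L. V. Kovalev, D. Larson, N. Nguyen and J. E. Tener,
\emph{Projections and idempotents with fixed diagonal and the homotopy problem
for unit tight frames}, Oper. Matrices \textbf{5} (2011), 139--155.

\bibitem{Hal} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc.
\textbf{144} (1969), 381--389.

\bibitem{HM} L. Hamilton and A. Moitra, \emph{The Paulsen problem made simple},
Israel J. Math. \textbf{246} (2021), 299--313.

\bibitem{Har} L. A. Harris, \emph{Bounded symmetric homogeneous domains in
infinite dimensional spaces}, Lecture Notes in Math. \textbf{364}, Springer,
1974, 13--40.

\bibitem{Ho} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a
rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

\bibitem{Ka} R. V. Kadison, \emph{The Pythagorean theorem: II. The infinite
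discrete case}, Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 5217--5222.

\bibitem{KLZ} V. Kaftal, D. Larson and S. Zhang, \emph{Operator-valued frames},
Trans. Amer. Math. Soc. \textbf{361} (2009), 6349--6385. Statement numbers refer
to the preprint of July 2007.

\bibitem{KL} K. Kornelson and D. Larson, \emph{Rank-one decomposition of
operators and construction of frames}, Contemp. Math. \textbf{345} (2004),
203--214.

\bibitem{Ku} N. H. Kuiper, \emph{The homotopy type of the unitary group of
Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and
Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595.

\bibitem{NS} T. Needham and C. Shonkwiler, \emph{Symplectic geometry and
connectivity of spaces of frames}, Adv. Comput. Math. \textbf{47} (2021), Paper
No. 5.

\end{thebibliography}

\end{document}
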